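\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Symmetrisation of higher operads\\ by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\h}{\mathbf{h}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\sym}{\mathit{sym}}
\newcommand{\Des}{\mathit{Des}}
\newcommand{\End}{\mathit{End}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\maketitle

\begin{abstract}
The Eckmann--Hilton argument derives commutativity from axioms in which no permutation occurs. Batanin extended it to all dimensions: an $(n-1)$-terminal $n$-operad $A$ has a symmetrisation $\Sym_n(A)$, which is a symmetric operad with the same algebras, and the components of $\Sym_n(A)$ are colimits over a certain categorical operad $\h^n$.

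We give a short elementary proof of this theorem, in its general form for internal operads in a cocomplete categorical operad. The proof consists in checking the cocone condition on the generators of $\h^n$. It needs no monads, Kan extensions, envelopes or finality arguments, and it treats all $n\ge 1$ at once.

\medskip
\noindent 2020 Math. Subj. Class. 18M60, 18N20, 18A30
\end{abstract}

\tableofcontents

\section{Why should symmetrisation be a colimit?}

The axioms of a $2$-category never permute anything. Nevertheless, if there is only one object and one arrow, then the $2$-cells commute. This is the argument of Eckmann and Hilton \cite{EH}. In a tricategory the same mechanism produces a braiding \cite{JS}, and Baez and Dolan \cite{BD} predicted how the pattern continues.

Batanin \cite{BEH} found an operadic form of the argument which works in every dimension. Structures with a single cell in each dimension below $n$ are described by $(n-1)$-terminal $n$-operads, whose operations are indexed by trees of height $n$. Every symmetric operad has an underlying $n$-operad. The main theorem of \cite{BEH} says that this forgetful functor has a left adjoint $\Sym_n$, that $A$ and $\Sym_n(A)$ have isomorphic categories of algebras, and that $\Sym_n(A)$ is a colimit over a categorical operad $\h^n$ independent of $A$. The formula holds, more generally, for internal operads in any cocomplete categorical operad. Its variants connect $n$-operads with configuration spaces \cite{BSym}.

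The original proof goes through the theory of cartesian monads. It introduces a second categorical operad $\mathbf{H}^\infty$, takes a Kan extension along a functor $\zeta:\h^n\to\mathbf{H}^\infty$, and for $n\ge 2$ proves that $\zeta$ is final by constructing zigzags of trees. Batanin and Berger \cite{BB} extended the Kan extension method to maps of polynomial monads, and Weber \cite{W} explained it by means of exact squares.

The shortest general argument known to us is that of Blans and Linskens \cite[Theorem 4.1]{BL}. For any map of $\infty$-operads they compute relative free algebras as colimits over a monoidal envelope, a result which they also attribute to Nardin and Shah \cite{NS}. They use Day convolution to make the colimit an algebra, and then lift functors to a monoidal slice category, following Antol\'{\i}n-Camarena and Barthel \cite{ACB}. To deduce Batanin's theorem from theirs, one must also encode both kinds of operads as algebras of coloured operads and compare the envelope with $\h^n$.

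We show that this apparatus can be avoided. A colimit does not see the relations of its indexing category, because a family of arrows is a cocone as soon as it is compatible with a set of generators. The generators of $\h^n$ are the structure maps of an $n$-operad, and compatibility with them is exactly the definition of a morphism of $n$-operads. The resulting proof of the formula, Lemma \ref{key} and Theorem \ref{main}, takes about a page. It uses no combinatorial property of trees of height $n$.

The operad $\h^n$ and its presentation are Batanin's. The multiplication on the colimit, and the description of maps out of it by multiplicative cocones, are the operadic form of an observation about monoids in \cite[\S 2.1]{ACB}, related there to work of Lewis. The plan of verifying the universal property directly on the colimit is shared with \cite{BL}. The check on generators takes the place of their lifting argument, and of the slice category we keep only the set of objects. Writing one set of formulas for both kinds of operads is the point of view of operadic categories \cite{BM}.

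The paper is arranged as follows.

Section \ref{sym} presents symmetric operads in a form which keeps permutations out of the calculations. Section \ref{nop} recalls $n$-operads and compares the two endomorphism operads.

In Section \ref{int} we define internal operads and construct $\h^n$. In Section \ref{strict} we check that ordinary operads are a special case of internal ones.

Section \ref{formula} contains the proof of the formula
$$\Sym_n(A)_k\ \simeq\ \colim_{\h^n_k}\tilde A_k ,$$
of its internal version, and of the statement about algebras. These are Corollary 13.1.1, Theorem 13.1 and Theorem 8.3 in the arXiv version of \cite{BEH}. No result of \cite{BEH} is used. We do not discuss the separate theorem on nerves at the end of that paper.

\section{Symmetric operads and maps of finite sets}\label{sym}

Let $(V,\otimes,I)$ be a symmetric monoidal category. We use Mac Lane's coherence theorem \cite[XI.1]{ML} in the following form. Given two tensor products of the same distinct variables and of copies of $I$, all formal composites of associativity, unit and symmetry constraints from the first to the second are equal. We call their common value the \emph{canonical isomorphism}.

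Let $\Omega^s$ be the category of the ordinals $[k]=\{1<\dots<k\}$, $k\ge0$, and all maps between them. We write $U=[1]$, and $!$ for any map to $U$. The fibers $T_1,\dots,T_k$ of a map $\sigma:T\to S=[k]$ inherit an order, so we regard them as objects of $\Omega^s$. A further map $\omega:S\to R=[r]$ gives restrictions
$$\sigma_i:(\omega\sigma)^{-1}(i)\to\omega^{-1}(i),\qquad 1\le i\le r .$$

\begin{defin}\label{defop}
A \emph{symmetric operad} in $V$ consists of objects $B_T$ for $T\in\Omega^s$, a unit $e:I\to B_U$ and, for every $\sigma:T\to S$, a multiplication
$$m_\sigma:B_S\otimes B_{T_1}\otimes\dots\otimes B_{T_k}\to B_T ,$$
such that
\begin{gather}
m_\sigma(m_\omega(x;y_\bullet);z_\bullet)=
m_{\omega\sigma}\bigl(x;m_{\sigma_1}(y_1;z^1_\bullet),\dots,m_{\sigma_r}(y_r;z^r_\bullet)\bigr),\label{ass}\\
m_{\id}(x;e,\dots,e)=x=m_{!}(e;x).\label{unit}
\end{gather}
Here $z^i_\bullet$ lists the $z_j$ with $\omega(j)=i$. Equations in variables stand for commutative diagrams, with canonical isomorphisms inserted where needed. Morphisms of operads preserve $e$ and all $m_\sigma$. We write $B_k$ for $B_{[k]}$.
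\end{defin}

\begin{remark}\label{dictionary}
This is the usual notion (see also \cite{BM,Lack}). In the coordinate-free form of the classical definition \cite[II.1.7]{MSS}, with arity zero allowed, an operad is a contravariant functor on finite sets and bijections. It has a unit and multiplications $m_\sigma$ which satisfy (\ref{ass}) and (\ref{unit}) and are natural in isomorphisms of the map $\sigma$. Naturality and (\ref{unit}) force a bijection $\pi$ to act by
$$\pi^*x=m_\pi(x;e,\dots,e).$$
Conversely, in the situation of Definition \ref{defop} this formula defines an action for which the $m_\sigma$ are natural. Indeed $\id^*=\id$, and substitution of units in (\ref{ass}) gives $\pi^*\rho^*=(\rho\pi)^*$ and
\begin{align*}
\pi^*m_\sigma(x;y_1,\dots,y_k)&=m_{\sigma\pi}(x;\pi_1^*y_1,\dots,\pi_k^*y_k),\\
m_\sigma(\rho^*x;y_1,\dots,y_k)&=m_{\rho\sigma}(x;y_{\rho^{-1}(1)},\dots,y_{\rho^{-1}(k)}).
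\end{align*}
In the notation of \cite{BEH}, our $m_\sigma$ is the classical multiplication followed by $\pi(\sigma)^{-1}$, where the permutation $\pi(\sigma)$ sorts $T$ into fibers.
\end{remark}

We also need the classical description of free operads in sets. Let $G$ be a set of symbols, each with an arity. An element of $F(G)_k$ is a planar rooted tree whose leaves are labelled bijectively by $[k]$, and in which every vertex with $r\ge0$ inputs is decorated by a symbol of arity $r$. The unit is the tree without vertices. To form $m_\sigma(w;w_1,\dots,w_k)$, graft $w_i$ onto the leaf $i$ of $w$ and relabel the leaves of $w_i$ by $\sigma^{-1}(i)$, preserving the order of the labels. We identify a symbol with the corolla it decorates, the leaves being labelled in order. Then $G$ generates $F(G)$, and every arity-preserving map from $G$ to a symmetric operad in sets extends uniquely to a morphism of operads. Large sets are allowed here.

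\section{Higher operads and desymmetrisation}\label{nop}

Fix $n\ge1$. An \emph{$n$-tree} $T$ is a chain of order preserving maps
$$[k_n]\to[k_{n-1}]\to\dots\to[k_0]=[1].$$
The elements of $[k_n]$ are its \emph{tips}, and $|T|=k_n$. A morphism $\sigma:T\to S$ is a family of maps between corresponding levels which commute with the two chains and preserve order on each fiber of each map in the chain $T$. This defines a category $\Omega_n$. Its terminal object is the linear tree, which we again call $U$.

The fiber $T_i$ of $\sigma$ over a tip $i$ of $S$ is the levelwise preimage of the path from $i$ to the root. The restrictions $\sigma_i$ are defined as before. Passage to tips is a functor $\Omega_n\to\Omega^s$ which preserves $U$, fibers and restrictions.

\begin{defin}
An \emph{$n$-operad} in $V$ is given by Definition \ref{defop} with $\Omega_n$ in place of $\Omega^s$. The \emph{desymmetrisation} of a symmetric operad $B$ is the $n$-operad $\Des_n(B)_T=B_{|T|}$, in which a morphism of $n$-trees acts through its map of tips.
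\end{defin}

These are the $(n-1)$-terminal $n$-operads of \cite{BEH}. In other words, they are the $n$-operads in the monoidal globular category $\Sigma^nV$ of \cite{BatN}, which is $V$ in dimension $n$ and is terminal below.

Suppose that $V$ is closed, with internal hom $[-,-]$. The endomorphism operad of an object $x$ has $\End(x)_k=[x^{\otimes k},x]$ and
\begin{equation}\label{end}
m_\sigma(f;g_1,\dots,g_k)=f\circ(g_1\otimes\dots\otimes g_k)\circ s_\sigma ,
\end{equation}
where the canonical isomorphism $s_\sigma$ sorts the tensor factors into the fibers of $\sigma$.

The endomorphism $n$-operad is defined as follows \cite{BatN}. If objects $x_i$ are attached to the tips of $T$, then pasting in $\Sigma^nV$ produces a bracketed tensor product of the $x_i$, in their order, and of copies of $I$. It is denoted by $x^T$ when all $x_i=x$. Given $\sigma:T\to S$, we can instead paste each fiber first and then paste the results along $S$. The second product is carried to the first by an isomorphism $\chi_\sigma$, a formal composite of associativity, unit and interchange constraints of $\Sigma^nV$. One puts $\End_n(x)_T=[x^T,x]$, with multiplication (\ref{end}) in which $\chi_\sigma^{-1}$ replaces $s_\sigma$.

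An \emph{algebra} of an $n$-operad $A$ is an object $x$ with a morphism $A\to\End_n(x)$. These are the algebras with one object, one arrow, \dots, one $(n-1)$-arrow. An algebra of a symmetric operad $B$ is an object $x$ with a morphism $B\to\End(x)$. In both cases a morphism of algebras is a morphism of $V$ commuting with the actions.

\begin{pro}\label{endo}
The canonical isomorphisms $x^T\simeq x^{\otimes|T|}$ induce an isomorphism of $n$-operads $\End_n(x)\simeq\Des_n(\End(x))$.
\end{pro}

\begin{proof}
The interchange constraints of $\Sigma^nV$ are the middle-four symmetries of $V$. So, with a distinct variable at each tip, $\chi_\sigma^{-1}$ is a formal composite of constraints of $V$. By coherence it equals $s_\sigma$ up to rebracketing. Now put all the variables equal to $x$.
\end{proof}

\section{Internal operads and their classifier}\label{int}

A \emph{categorical operad} $\C$ is a symmetric operad in categories, and an \emph{operadic functor} is a morphism of such operads. We call $\C$ \emph{cocomplete} if each $\C_k$ has small colimits and each $m_\sigma$ preserves them in each variable. For a morphism $\sigma$ of $n$-trees, $m_\sigma$ denotes the multiplication given by its map of tips.

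\begin{defin}
An \emph{internal $n$-operad} $a$ in $\C$ consists of objects $a_T\in\C_{|T|}$ for $T\in\Omega_n$, and arrows
$$\epsilon:e\to a_U,\qquad \mu_\sigma:m_\sigma(a_S;a_{T_1},\dots,a_{T_k})\to a_T\quad(\sigma:T\to S),$$
such that
\begin{gather}
\mu_\sigma\circ m_\sigma(\mu_\omega;1,\dots,1)=\mu_{\omega\sigma}\circ m_{\omega\sigma}(1;\mu_{\sigma_1},\dots,\mu_{\sigma_r}),\label{iass}\\
\mu_{\id}\circ m_{\id}(1;\epsilon,\dots,\epsilon)=1=\mu_{!}\circ m_{!}(\epsilon;1).\label{iunit}
\end{gather}
A morphism $f:a\to a'$ is a family of arrows $f_T:a_T\to a'_T$ such that
\begin{equation}\label{imor}
f_U\circ\epsilon=\epsilon,\qquad f_T\circ\mu_\sigma=\mu_\sigma\circ m_\sigma(f_S;f_{T_1},\dots,f_{T_k}).
\end{equation}
\emph{Internal symmetric operads} are defined by the same formulas with $\Omega^s$ in place of $\Omega_n$.
\end{defin}

An internal symmetric operad $b$ gives an internal $n$-operad $(\delta_nb)_T=b_{|T|}$. This is the \emph{internal desymmetrisation} functor $\delta_n$.

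We define $\h^n$ by the presentation in \cite[\S 10]{BEH}. Its objects form the free operad $F(Tr_n)$, where $Tr_n$ is the set of $n$-trees and $T$ has arity $|T|$. Thus an object is a labelled planar tree decorated by $n$-trees. Its arrows are the formal expressions built from identities and the \emph{generators}
\begin{equation}\label{gen}
\epsilon:e\to U,\qquad\mu_\sigma:m_\sigma(S;T_1,\dots,T_k)\to T\quad(\sigma:T\to S\text{ in }\Omega_n)
\end{equation}
by composition and operadic multiplication. Expressions are taken modulo the smallest congruence which imposes the axioms of categories, the functoriality of the multiplications, and the equations (\ref{ass}), (\ref{unit}), (\ref{iass}), (\ref{iunit}). Since $F(Tr_n)$ is an operad, each of these equations relates two expressions with the same source and the same target. So we obtain a small categorical operad with objects $F(Tr_n)$, in which the objects $T$ form an internal $n$-operad.

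\begin{pro}\label{rep}
For every internal $n$-operad $a$ in a categorical operad $\C$ there is a unique operadic functor $\tilde a:\h^n\to\C$ which takes $T$, $\epsilon$, $\mu_\sigma$ to the corresponding data of $a$.
\end{pro}

\begin{proof}
Freeness determines $\tilde a$ on objects. On an arrow it must be given by evaluating an expression in $\C$. This is well defined because all the imposed equations hold in $\C$.
\end{proof}

This universal property characterises the operad $\h^n$ of \cite{BEH}. Applied to the categorical operad of arrows of $\C$, it shows that morphisms $f:a\to a'$ correspond to operadic natural transformations $\tilde f:\tilde a\to\tilde a'$.

\begin{remark}
The same construction for $\Omega^s$ gives $\mathbf{H}^\infty$, and the desymmetrisation of its universal internal operad is classified by $\zeta:\h^n\to\mathbf{H}^\infty$. By uniqueness $\tilde b\circ\zeta=\widetilde{\delta_nb}$. Hence the restriction functor $\zeta^*$, in terms of which \cite[Theorem 13.1]{BEH} is stated, is just $\delta_n$. We will not need $\mathbf{H}^\infty$ again.
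\end{remark}

\section{Ordinary operads as internal operads}\label{strict}

We call $V$ \emph{cocomplete} if it has small colimits and $\otimes$ preserves them in each variable. This is the sense in which the word is needed in \cite{BEH}.

One would like to make $V$ a categorical operad by placing a copy of it in each arity and multiplying with $\otimes$. Then (\ref{ass}) holds only up to a symmetry, so we use the following strict model.

Let the objects of $V^\bullet$ form the free operad with one symbol in each arity for each object of $V$. They are labelled planar trees with vertices decorated by objects of $V$. Let $\|w\|$ be the tensor product of the decorations of $w$, in depth-first order, and put
$$V^\bullet_k(w,w')=V(\|w\|,\|w'\|).$$
The vertex set of a grafted tree is the disjoint union of the vertex sets of the pieces. This gives a canonical isomorphism
\begin{equation}\label{can}
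\|m_\sigma(w;w_1,\dots,w_k)\|\simeq\|w\|\otimes\|w_1\|\otimes\dots\otimes\|w_k\| .
\end{equation}
Define $m_\sigma$ on arrows as the tensor product conjugated by (\ref{can}).

\begin{lem}\label{model}
$V^\bullet$ is a categorical operad, and it is cocomplete if $V$ is. The assignment $a\mapsto\|a\|$ is an equivalence from internal $n$-operads in $V^\bullet$ to $n$-operads in $V$, and likewise for symmetric operads. These equivalences carry $\delta_n$ to $\Des_n$.
\end{lem}

\begin{proof}
The operad axioms hold on objects by construction. On arrows, the two sides of an axiom are tensor products of the same morphisms, conjugated by isomorphisms which match each vertex with itself. They agree by naturality of the constraints and coherence.

Each functor $\|-\|:V^\bullet_k\to V$ is fully faithful, and the corollas show that it is surjective on objects. Under these equivalences $m_\sigma$ becomes $\otimes$, which gives cocompleteness. By (\ref{can}), the structure arrows on a family $(a_T)$ are the same as a unit and multiplications on $(\|a_T\|)$. By coherence, (\ref{iass}) and (\ref{iunit}) become (\ref{ass}) and (\ref{unit}), while (\ref{imor}) becomes the definition of a morphism of operads. So $a\mapsto\|a\|$ is fully faithful and surjective on objects. Finally $\|\delta_nb\|=\Des_n\|b\|$ by definition.
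\end{proof}

Given an $n$-operad $A$ in $V$, let $a_T$ be the corolla decorated by $A_T$, and put $\tilde A=\|\tilde a\|$. The functor $\tilde A_k:\h^n_k\to V$ sends a planar tree with decorations $T_v$ to $\bigotimes_vA_{T_v}$. The generators (\ref{gen}) act by the unit and multiplications of $A$.

\section{The colimit formula and algebras}\label{formula}

Let $a$ be an internal $n$-operad and $b$ an internal symmetric operad in $\C$. Consider families of arrows $p_w:\tilde a(w)\to b_k$, indexed by all objects $w\in\h^n_k$, $k\ge0$. Such a family is \emph{multiplicative} if
\begin{equation}\label{mult}
p_e=\epsilon,\qquad p_{m_\sigma(w;w_1,\dots,w_k)}=\mu_\sigma\circ m_\sigma(p_w;p_{w_1},\dots,p_{w_k})
\end{equation}
for all $\sigma$ in $\Omega^s$ and all $w,w_1,\dots,w_k$. It is a \emph{cocone} if
\begin{equation}\label{cocone}
p_{w'}\circ\tilde a(u)=p_w
\end{equation}
for every arrow $u:w\to w'$ of $\h^n$.

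\begin{lem}\label{key}
Every family of arrows $f_T:a_T\to b_{|T|}$ extends uniquely to a multiplicative family $p$. This extension is a cocone if and only if $f$ is a morphism $a\to\delta_nb$.
\end{lem}

\begin{proof}
Let $P_k$ be the set of arrows of $\C_k$ with target $b_k$. With unit $\epsilon$ and multiplications $\mu_\sigma\circ m_\sigma(q;q_1,\dots,q_k)$, these sets form a symmetric operad. Indeed, its axioms are obtained by precomposing (\ref{iass}) for $b$ with an arrow $m_\sigma(m_\omega(q;q'_\bullet);q''_\bullet)$, and (\ref{iunit}) with an arrow $q$. Taking sources is a morphism from $P$ to the operad of objects of $\C$. By freeness, $f$ extends uniquely to a morphism $p:F(Tr_n)\to P$, and the source of $p_w$ is $\tilde a(w)$. This is the first claim.

The arrows $u$ which satisfy (\ref{cocone}) include the identities and are closed under composition. They are closed under multiplication too, by (\ref{mult}) and the functoriality of $m_\sigma$. So $p$ is a cocone if and only if (\ref{cocone}) holds for the generators (\ref{gen}). For these, by (\ref{mult}), it reads
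$$f_U\circ\epsilon=\epsilon,\qquad f_T\circ\mu_\sigma=\mu_\sigma\circ m_\sigma(f_S;f_{T_1},\dots,f_{T_k}),$$
which is (\ref{imor}).
\end{proof}

\begin{theorem}[Batanin]\label{main}
Let $\C$ be a cocomplete categorical operad and let $n\ge1$. Then $\delta_n$ has a left adjoint $\sym_n$, and
$$\sym_n(a)_k\ \simeq\ \colim_{\h^n_k}\tilde a_k$$
naturally in the internal $n$-operad $a$.
\end{theorem}

\begin{proof}
Let $L_k$ be this colimit, with coprojections $\iota_w:\tilde a(w)\to L_k$. Take a map $\sigma$ in $\Omega^s$ with target $[k]$ and fibers $[l_1],\dots,[l_k]$. Since $m_\sigma$ preserves colimits in each variable, the arrows
\begin{equation}\label{inj}
m_\sigma(\iota_w;\iota_{w_1},\dots,\iota_{w_k}):\ \tilde a(m_\sigma(w;w_1,\dots,w_k))\to m_\sigma(L_k;L_{l_1},\dots,L_{l_k})
\end{equation}
form a colimit cocone over $\h^n_k\times\h^n_{l_1}\times\dots\times\h^n_{l_k}$. The arrows $\iota_{m_\sigma(w;w_1,\dots,w_k)}$ form another cocone on the same diagram. Hence there are unique arrows $\epsilon$ and $\mu_\sigma$ for $L$ such that the family $\iota$ satisfies (\ref{mult}).

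They make $L$ an internal symmetric operad. The common source of the two sides of (\ref{iass}) is again a colimit, with coprojections $m_\sigma(m_\omega(\iota_x;\iota_{y_\bullet});\iota_{z_\bullet})$. Precomposing with one of these and using (\ref{mult}) twice on each side, we obtain the values of $\iota$ at the two sides of (\ref{ass}). These are the same object of $\h^n$. Similarly, precomposing the three terms of (\ref{iunit}) with $\iota_x$ gives the values of $\iota$ at the three terms of (\ref{unit}).

Now let $b$ be an internal symmetric operad. Families $g_k:L_k\to b_k$ correspond to cocones $p_w=g_k\circ\iota_w$. The equations (\ref{imor}) for $g$ can be tested on the colimit cocones (\ref{inj}), where they become (\ref{mult}) for $p$. Together with Lemma \ref{key} this gives bijections
$$\{\text{morphisms }L\to b\}\simeq\{\text{multiplicative cocones to }b\}\simeq\{\text{morphisms }a\to\delta_nb\}.$$
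The composite sends $g$ to $(g_{|T|}\circ\iota_T)$, so it is natural in $b$. Thus $L=\sym_n(a)$, and the unit of the adjunction is $(\iota_T)$.

Finally, for $f:a\to a'$ the multiplicative cocone $\iota'_w\circ\tilde f_w$ extends $\iota'_T\circ f_T$. Therefore $\sym_n(f)=\colim\tilde f$.
\end{proof}

\begin{cor}\label{inV}
If $V$ is a cocomplete symmetric monoidal category, then $\Des_n$ has a left adjoint $\Sym_n$, and for every $n$-operad $A$ in $V$
$$\Sym_n(A)_k\ \simeq\ \colim_{\h^n_k}\tilde A_k .$$
\end{cor}

\begin{proof}
Apply the theorem to $V^\bullet$ and use Lemma \ref{model}.
\end{proof}

\begin{theorem}[Batanin]\label{algebras}
Let $A$ be an $n$-operad in a cocomplete closed symmetric monoidal category $V$. The categories of algebras of $A$ and of $\Sym_n(A)$ are isomorphic, by an isomorphism which commutes with the forgetful functors to $V$.
\end{theorem}

\begin{proof}
Put $L=\Sym_n(A)$. By Proposition \ref{endo} and the adjunction, restriction along the $\iota_T$ is a bijection from morphisms $L\to\End(x)$ to morphisms $A\to\End_n(x)$. This identifies the objects.

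Let $\alpha:L\to\End(x)$ and $\beta:L\to\End(y)$ be algebras, and let $g:x\to y$ be a morphism of $V$. Say that $g$ \emph{respects} an arrow $\xi:Z\to L_k$ if
$$[1,g]\circ\alpha_k\circ\xi=[g^{\otimes k},1]\circ\beta_k\circ\xi\ :\ Z\to[x^{\otimes k},y].$$
It always respects the unit. If it respects $\xi,\xi_1,\dots,\xi_k$, then it respects their product $m_\sigma(\xi;\xi_1,\dots,\xi_k)$, by (\ref{end}) and the naturality of $s_\sigma$. So the objects $w$ for which $g$ respects $\iota_w$ form a suboperad of $F(Tr_n)$.

Now $g$ is a morphism of $A$-algebras exactly when it respects all $\iota_T$, hence exactly when it respects all $\iota_w$. The $\iota_w$ are jointly epimorphic, so this says that $g$ is a morphism of $L$-algebras.
\end{proof}

\begin{example}
The classical argument can be read off from the generators. Let $A$ be the terminal $2$-operad in sets, so that $\Sym_2(A)_k$ is the set of connected components $[w]$ of $\h^2_k$. The generator $\epsilon$ gives $[U]=[e]$. If a $2$-tree $Q$ has one tip, the morphism $U\to Q$ gives $m_{\id}([Q];[U])=[U]$, so $[Q]=[e]$ as well. Horizontal and vertical composition correspond to the trees
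$$T=([2]\xrightarrow{\id}[2]\to[1]),\qquad S=([2]\to[1]\to[1]).$$
Each of the two bijections $\pi$ of $[2]$ extends to a morphism $T\to S$ whose fibers have one tip. Hence $[T]=\pi^*[S]$ for both choices of $\pi$. The two compositions therefore agree and are commutative.
\end{example}

\end{document}
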